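\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\PR}{\mathbb P}
\newcommand{\ER}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\weakto}{\Longrightarrow}

\begin{document}

\title{$G$-parking functions: From the complete graph to the lattice}
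\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a parking function on a finite graph $G$ uniformly at random. Its displacement is enumerated by the Tutte polynomial $T_G(1,y)$, and up to an additive constant it is the amount of sand in the stationary abelian sandpile on $G$. On the complete graph it is known to follow the Airy law, the law of the area under a Brownian excursion.

We find the limit law on boxes and tori in every dimension $d\ge2$. It is Gaussian on boxes, and on tori of dimension at most four. On tori of dimension five and higher it is the convolution of a Gaussian law and an Airy law, both nondegenerate. The Airy component is universal for high-dimensional transitive graphs. It is the whole limit on hypercubes and on transitive expanders of growing degree or girth. In all these cases we also obtain a local limit theorem for the coefficients of $T_G(1,y)$. The proofs start from a variance inequality that holds on every graph.
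\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Konheim and Weiss \cite{KW} came to parking functions through hashing with linear probing, where the cost of building a table is the total distance that the cars travel past their preferred spots. This statistic is called the displacement. Its enumerator also counts labeled trees by inversions (Kreweras, \cite{Kr}), and its limit law was found by Flajolet et al. \cite{FPV}: for a uniform parking function $\pi$ of length $n$,
\begin{equation}\label{airy}
n^{-3/2}\disp(\pi)\weakto\A,
\end{equation}
with convergence of moments, where $\A$ is the area under a standard Brownian excursion. Up to scale, the law of $\A$ is the \emph{Airy law}. It has a continuous density; see the survey of Janson \cite{J2}.

Kenyon and Yin \cite{KY} view parking functions with $m$ cars and $n$ spots as parking functions on a complete graph with several roots. They tie the displacement to spanning forests and Tutte polynomials, and then study a random parking function. Their probabilistic results, like those of Diaconis and Hicks \cite{DH} and the recent ones of Kortchemski \cite{Ko}, are specific to the complete graph. The underlying combinatorics makes sense on every graph. We ask what becomes of \eqref{airy} when the graph has a geometry.

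Let $G=(V,E)$ be a finite connected graph with a root $0$. We allow multiple edges but no loops. Following Postnikov and Shapiro \cite{PS}, call $g:V\setminus\{0\}\to\{0,1,\dots\}$ a \emph{$G$-parking function} if every nonempty set of non-root vertices contains a vertex $v$ with more than $g(v)$ edges leaving the set. Write $\PF(G)$ for the set of these functions, and put
\begin{equation}
\disp(g)=|E|-|V|+1-\sum_{v\ne0}g(v).
\end{equation}
For $G=K_{n+1}$ and $\pi_i=g(i)+1$ this is the classical displacement. We write $D$ for the displacement of a uniform element of $\PF(G)$. The configurations $\deg(v)-1-g(v)$ are the recurrent states of the abelian sandpile with sink $0$, so the stationary sandpile holds $|E|-\deg(0)+D$ grains.

Let $\ZZ_R^d$ be the torus of side $R$, rooted at any vertex. Let $\BB_R^d$ be the box $\{1,\dots,R\}^d$, with every lattice edge that leaves the box attached to the root. Throughout, $\ov X=X-\ER X$, and $Z$ is a standard normal variable independent of $\A$.

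\begin{theorem}\label{lattice}
Fix $d\ge2$ and let $R\to\infty$.
\begin{enumerate}
\item[(a)] On the box $\BB_R^d$ we have $\Var D\asymp R^d$ and $\ov D/\sqrt{\Var D}\weakto Z$.
\item[(b)] On the torus $\ZZ_R^d$,
\begin{equation}
R^{-d/2}\,\ov D\weakto \sigma_dZ+a_d\ov\A,
\end{equation}
where $\sigma_d>0$ for all $d$, while $a_d=0$ for $d\le4$ and $a_d>0$ for $d\ge5$.
\end{enumerate}
\end{theorem}

Above four dimensions the box and the torus thus have different limit laws, although they look alike locally. Part (b) for $d\ge5$ is a case of a universality theorem for high-dimensional transitive graphs (Theorem \ref{universal}). For example, on hypercubes and on transitive expanders with $n$ vertices and degree $k\to\infty$,
\begin{equation}
\frac{\ov D}{k\sqrt n}\weakto\ov\A,
\end{equation}
with the same constant as on the complete graph.

Earlier work on lattices has mostly concerned the mean of $D$. Levine and Peres \cite{LeP} related it to loop-erased random walk, and its value for $\ZZ^2$ was determined by Poghosyan et al. \cite{PPR} and by Kenyon and Wilson \cite{KeW}. Sun and Wilson \cite{SW} studied the moments of $D$ on random planar maps. The closest fluctuation results that we know are the Gaussian limits of D\"urre \cite{Du} and of Kassel and Wu \cite{KaW} for the minimal height field and for local patterns in spanning trees. These do not cover $D$, which is not a sum of local functions of the tree. We know of no earlier limit law for $D$ on boxes or tori of dimension $d\ge2$, on hypercubes, or on sparse expanders.

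The rest of the paper has two parts. In Section \ref{comb} we write $D$ as a sum over the cycles of $G$ and bound the variance contributed by an arbitrary family of cycles (Theorem \ref{variance}). This lets us discard cycles of intermediate length. We then show that cycles of bounded length contribute a Gaussian variable (Proposition \ref{short}).

In Section \ref{random} we treat the long cycles. In low dimensions they are negligible (Theorem \ref{low}), and in a high-dimensional box the limit remains Gaussian when they are included (Theorem \ref{box}). On a high-dimensional transitive graph they behave as on the complete graph and decouple from the short cycles (Proposition \ref{long}), which gives Theorem \ref{universal}. Finally, log-concavity turns each limit law into a local limit theorem (Theorem \ref{local}).

\section{$G$-parking functions, spanning trees, and cycles}\label{comb}

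From now on $n=|V|$, and $\Delta$ is the largest degree of a non-root vertex. We write $\T$ for a uniform spanning tree, $\dist$ for distance in $\T$, and $\one_f$ for the indicator that $f\in\T$. Cycles are simple and are identified with their edge sets. Positive constants $c,C$ do not depend on $n$.

\subsection{Classical results}\label{classical}

Order the edges of $G$. An edge $e$ outside a spanning tree closes a unique cycle $C_e$ with the tree, its \emph{fundamental cycle}. Call $e$ \emph{active} if it is the smallest edge of $C_e$.

\begin{theorem}[Tutte \cite{Tu}, Merino L\'opez \cite{Me}]\label{merino}
For every ordering of the edges,
\begin{equation}
\sum_{g\in\PF(G)}y^{\disp(g)}=T_G(1,y)=\sum_{\text{spanning trees}}y^{\#\{\text{active edges}\}}.
\end{equation}
\end{theorem}

We therefore take $D$ to be the number of active edges of $\T$, for an ordering of our choice. The \emph{random ordering} is the one given by independent labels $U_e$, uniform on $[0,1]$ and independent of $\T$.

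We use three standard facts about $\T$, all of which are in Lyons and Peres \cite[Chapters 4 and 10]{LyP}. The first is the theorem of Burton and Pemantle \cite{BP}. There is an orthogonal projection $Y$ on $\mathbb R^E$, the transfer current matrix, such that
\begin{equation}\label{BPformula}
\PR(P\subseteq\T)=\det\big(Y(f,f')\big)_{f,f'\in P},\qquad P\subseteq E.
\end{equation}
By Fischer's inequality, the events $\{P\subseteq\T\}$ and $\{P'\subseteq\T\}$ are negatively correlated when $P\cap P'=\emptyset$.

The second is the algorithm of Wilson \cite{Wi}. Start with a single vertex. From each remaining vertex in turn, run a random walk until it hits the current tree, and add the loop-erasure $\LE$ of this walk. The result is a uniform spanning tree, whatever the order of the vertices. With conductances on the edges, each tree is weighted by the product of its conductances.

The third concerns $\ZZ^d$ (Pemantle, \cite{Pe}). If finite graphs agree with $\ZZ^d$ on larger and larger balls, then near the centers their uniform spanning trees converge to the uniform spanning forest of $\ZZ^d$. This forest also satisfies \eqref{BPformula} with an orthogonal projection. It is connected if and only if $d\le4$.

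We also need cumulants. For a function $\Phi$ on the subsets of a finite set, with $\Phi(\emptyset)=1$, put
\begin{equation}\label{cumulant}
\Phi^c=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\Phi(B),
\end{equation}
the sum being over set partitions. If there is a nonempty proper subset $J$ with $\Phi(B)=\Phi(B\cap J)\Phi(B\setminus J)$ for all $B$, then $\Phi^c=0$. The choice $\Phi(B)=\ER\prod_{i\in B}X_i$ gives the joint cumulant $\kappa(X_1,\dots,X_j)$, and we write $\kappa_j(X)=\kappa(X,\dots,X)$.

\subsection{Variance of the displacement}

For a cycle $\gamma$, let $P_\gamma$ be the path left when its smallest edge is deleted, and let $I_\gamma$ indicate that $P_\gamma\subseteq\T$. For a family $\Gamma$ of cycles, define
\begin{equation}
D_\Gamma=\sum_{\gamma\in\Gamma}I_\gamma,\qquad N(\Gamma)=\ER\,\#\{e\notin\T:C_e\in\Gamma\}.
\end{equation}
The family of all cycles gives $D_\Gamma=D$. Exchanging one edge of $\gamma$ for another shows that
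\[
w(\gamma)=\PR(\gamma\setminus\{e\}\subseteq\T)
\]
is the same for every $e\in\gamma$. Hence $\ER I_\gamma=w(\gamma)$ for every ordering, and
\begin{equation}\label{w}
N(\Gamma)=\sum_{\gamma\in\Gamma}|\gamma|\,w(\gamma),\qquad \sum_{\gamma\ni e}w(\gamma)=\PR(e\notin\T)\le1.
\end{equation}
For example, $K_4$ has four triangles with $w=3/16$ and three squares with $w=1/16$. So $\ER D=15/16$, in agreement with $T_{K_4}(1,y)=6+6y+3y^2+y^3$.

\begin{theorem}\label{variance}
For every graph, every ordering and every family $\Gamma$ of cycles,
\begin{equation}
\Var D_\Gamma\le\Delta\,N(\Gamma).
\end{equation}
In particular, $\Var D\le\Delta(|E|-n+1)$.
\end{theorem}

\begin{proof}
Fix $\gamma\in\Gamma$ and let $\gamma'\ne\gamma$. If $P_\gamma$ and $P_{\gamma'}$ share no edge, then $\Cov(I_\gamma,I_{\gamma'})\le0$. If they share an edge, we bound the covariance by $\ER(I_\gamma I_{\gamma'})$. This vanishes unless $\gamma$ and $\gamma'$ are fundamental cycles of a common spanning tree. Two paths in a tree intersect in a path, so in that case $Q=\gamma'\setminus\gamma$ is an \emph{ear} of $\gamma$: a path that meets $\gamma$ exactly in its two distinct endpoints. The ear determines $\gamma'$, because $\gamma\cap\gamma'$ is the arc between these endpoints that avoids the smallest edge of $\gamma$.

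At least one endpoint of $Q$ is not the root. Let $f(Q)$ be the edge of $Q$ at such an endpoint. Given $I_\gamma=1$, the rest of $\T$ is a uniform spanning tree of the graph with $\gamma$ contracted. In that graph $Q$ is a cycle, or a loop if it has one edge. By the exchange property,
\[
\PR(I_{\gamma'}=1\mid I_\gamma=1)=\PR\big(Q\setminus\{f(Q)\}\subseteq\T\mid I_\gamma=1\big).
\]
Ears with the same edge $f(Q)$ give disjoint events on the right, since an edge closes only one cycle with a tree. There are at most $(\Delta-2)|\gamma|$ possible edges $f(Q)$. Including the term $\Var I_\gamma\le w(\gamma)$, we obtain
\[
\sum_{\gamma'\in\Gamma}\Cov(I_\gamma,I_{\gamma'})\le w(\gamma)\big(1+(\Delta-2)|\gamma|\big)\le\Delta|\gamma|\,w(\gamma).
\]
Now sum over $\gamma$ and use \eqref{w}.
\end{proof}

\begin{corollary}\label{marked}
Use the random ordering, and call $e$ marked if $U_e\le u$. Let $\Gamma$ be a random family in which the membership of $\gamma$ depends only on $\gamma$ and on which of its edges are marked. Then $\Var D_\Gamma\le\Delta N(\Gamma)+u|E|$.
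\end{corollary}

\begin{proof}
Theorem \ref{variance} gives $\ER\Var(D_\Gamma\mid U)\le\Delta N(\Gamma)$. By \eqref{w}, changing one mark changes $\ER(D_\Gamma\mid U)=\sum_{\gamma\in\Gamma}w(\gamma)$ by at most $1$. The Efron--Stein inequality bounds the variance of this sum by $u|E|$.
\end{proof}

\subsection{Short cycles}

In this subsection we consider a sequence of graphs with $n\to\infty$ and $\Delta$ bounded, and we fix $L$. Each edge then lies on $O(1)$ cycles of length at most $L$. This holds even if the root has large degree, because a cycle through the root can be traced from the given edge in both directions. We begin with a lower bound on the fluctuations.

\begin{lemma}\label{lower}
Suppose that there are at least $cn$ cycles of length at most $L$. Then $\Var D\asymp n$, and $\liminf_n\PR(\ov D\le-x\sqrt n)>0$ for every $x$.
\end{lemma}

\begin{proof}
Choose greedily $J\asymp n$ edge-disjoint cycles of a common length $\ell\in[2,L]$. Order the edges so that each chosen cycle is an interval. Call a chosen cycle \emph{full} if $\T$ omits exactly one of its edges, and let $S$ be the number of full cycles. Conditionally on a given path lying in $\T$, an edge extending it to a new non-root vertex lies in $\T$ with probability at least $1/\Delta$. Thus $\ER S\ge\Delta^{-L}J$. As $S\le J$, there is $c_1>0$ with $\PR(S\ge c_1n)\ge c_1$.

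Let $\mathcal F$ record which cycles are full, together with the part of $\T$ outside the full cycles. Given $\mathcal F$, the omitted edges are independent and uniform. An edge is active exactly when its endpoints are joined by larger tree edges. So the choice of omitted edges does not affect the activity of edges outside the full cycles, and a full cycle contains an active edge exactly when its smallest edge is omitted. Given $\mathcal F$, then, $D$ is a constant plus a binomial variable with parameters $S$ and $1/\ell$. This proves $\Var D\ge cn$, and Theorem \ref{variance} gives the upper bound.

Since $\Var\ER(D\mid\mathcal F)=O(n)$, for large $C$ the event $\{S\ge c_1n,\ \ER(\ov D\mid\mathcal F)\le C\sqrt n\}$ has probability at least $c_1/2$. The last claim follows from the central limit theorem for the binomial variable on this event.
\end{proof}

Let $F_L=\sum_{|\gamma|\le L}I_\gamma$. The expansion of cumulants into connected permutations that we use next is standard for determinantal processes; compare \cite{Du,KaW}. We estimate it by operator norms, so that no decay of correlations is needed.

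\begin{proposition}\label{short}
Use the random ordering. If $\Var F_L/n\to\sigma^2$, then $\ov{F_L}/\sqrt n\weakto\sigma Z$.
\end{proposition}

\begin{proof}
For any list of edges $f_1,\dots,f_h$, with repetitions allowed, we have the following form of Wick's formula:
\begin{equation}\label{wick}
\ER\prod_{a=1}^h\one_{f_a}=\det\Big(Y(f_a,f_b)-\one\{a>b,\ f_a=f_b\}\Big)_{a,b\le h}.
\end{equation}
Indeed, let $a<b$ be consecutive occurrences of one edge. Subtract row $a$ from row $b$, and then column $a$ from column $b$. Column $b$ becomes the $b$th unit vector, so the index $b$ can be deleted. Repeating this reduces \eqref{wick} to \eqref{BPformula}.

Condition on $U$. List each $P_\gamma$ as $f_1(\gamma),\dots,f_L(\gamma)$, repeating edges as needed. By \eqref{wick}, the moment of $I_{\gamma_1}\cdots I_{\gamma_j}$ is a signed sum over permutations of $\{1,\dots,j\}\times\{1,\dots,L\}$, ordered lexicographically. Each permutation projects to a directed multigraph on $\{1,\dots,j\}$, and its term factors over the components. The joint cumulant is therefore the sum over the permutations whose multigraph is connected. Such a multigraph is Eulerian, so it has no cut edge.

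Mingo and Speicher \cite[Theorem 6]{MS} prove the following bound, which for such multigraphs they attribute to Bai and Silverstein. If the edges of a connected directed multigraph without cut edges carry matrices $M_\epsilon$ indexed by a set $\mathcal I$, then
\[
\Big|\sum_{\gamma_1,\dots,\gamma_j\in\mathcal I}\ \prod_{\epsilon=(i,i')}M_\epsilon(\gamma_i,\gamma_{i'})\Big|\le|\mathcal I|\prod_\epsilon\|M_\epsilon\|.
\]
Loops are allowed. For us $\mathcal I$ is the set of cycles of length at most $L$, and each $M_\epsilon(\gamma,\gamma')$ is $Y(f_a(\gamma),f_b(\gamma'))$ or $(Y-\mathrm{Id})(f_a(\gamma),f_b(\gamma'))$. The maps $f_a$ have bounded fibers, so these matrices have bounded norm. Hence $\kappa_j(F_L\mid U)=O(n)$ for every $j$, uniformly in $U$.

The conditional mean of $F_L$ does not depend on $U$. By the exchange property, neither does $\Cov(I_\gamma,I_{\gamma'}\mid U)$ when $\gamma$ and $\gamma'$ are edge-disjoint. So changing one label changes $\Var(F_L\mid U)$ by $O(1)$, and the Efron--Stein inequality gives $\Var(F_L\mid U)/n\to\sigma^2$ in probability. The method of moments completes the proof.
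\end{proof}

\begin{lemma}\label{torusvar}
Use the random ordering on $\ZZ_R^d$. For all $d\ge2$ and $L$, the ratio $\Var F_L/R^d$ converges as $R\to\infty$.
\end{lemma}

\begin{proof}
Expand the variance into covariances. By local convergence, the normalized contribution of the pairs of cycles within a fixed graph distance $h$ converges. For edge-disjoint cycles, expanding \eqref{BPformula} gives $|\Cov(I_\gamma,I_{\gamma'})|\le C\sum_{f\in\gamma,f'\in\gamma'}Y(f,f')^2$. The remaining pairs therefore contribute at most a constant times
\[
\sum_{f':\,|f-f'|>h}Y(f,f')^2=Y(f,f)-\sum_{f':\,|f-f'|\le h}Y(f,f')^2,
\]
where $f$ is any edge. The right side is determined by the local law of $\T$, so it converges to the same expression for $\ZZ^d$. That expression tends to $0$ as $h\to\infty$, because the transfer current matrix of $\ZZ^d$ is a projection.
\end{proof}

\section{Displacement of random $G$-parking functions}\label{random}

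Each proof below approximates the normalized displacement in $L^2$ by truncated versions. We find the limit of each truncation as $n\to\infty$ and then remove the truncation, passing to diagonal subsequences when needed.

\subsection{Low dimensions}

\begin{theorem}\label{low}
Suppose that $\Delta$ is bounded, that $|E|\ge(1+c)n$, and that
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1nN(\{\gamma:|\gamma|>L\})=0.
\end{equation}
Then $\Var D\asymp n$ and $\ov D/\sqrt{\Var D}\weakto Z$.
\end{theorem}

\begin{proof}
Every spanning tree has at least $cn$ fundamental cycles. By \eqref{tight}, Lemma \ref{lower} applies for large $L$. By Theorem \ref{variance},
\begin{equation}\label{approx}
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\Var(D-F_L)=0.
\end{equation}
Every subsequence has a further subsequence along which $\Var D/n$ and all the ratios $\Var F_L/n$ converge. Apply Proposition \ref{short} and let $L\to\infty$.
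\end{proof}

\begin{corollary}\label{lowcor}
The conclusion of Theorem \ref{low} holds for $\BB_R^d$ and $\ZZ_R^d$ with $2\le d\le4$, and for simple connected planar graphs with all degrees between $3$ and a constant. On these tori, $\Var D/R^d$ converges.
\end{corollary}

\begin{proof}
For boxes and tori, the expected proportion of edges $xy$ with $\dist(x,y)\ge L$ converges to the corresponding probability in the spanning forest of $\ZZ^d$. The forest is connected, so \eqref{tight} holds. For planar graphs, every subsequential local limit is almost surely recurrent (Benjamini and Schramm, \cite{BS}). On a recurrent graph the free and wired spanning forests coincide and are connected \cite[Chapter 10]{LyP}, so the same argument applies. The last claim follows from Lemma \ref{torusvar} and \eqref{approx}.
\end{proof}

\subsection{Boxes in high dimensions}

For $d\ge5$ a positive proportion of the fundamental cycles in $\BB_R^d$ pass through the root, and \eqref{tight} fails. We handle these cycles by bounding cumulants through Wilson's algorithm.

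\begin{lemma}\label{wilsoncum}
Let $e_0,\dots,e_b$ and $f_1,\dots,f_a$ be edges, not necessarily distinct. Let $\zeta_i\in\{0,1\}$ be a function of the two paths in $\T$ from the endpoints of $e_i$ to the root. For each $i$, run independent random walks from the endpoints of $e_i$ to the root. Join $i$ and $i'$ if a walk of $e_i$ and a walk of $e_{i'}$ share a non-root vertex, and let $\mathcal K$ be the event that this graph on $\{0,\dots,b\}$ is connected. Let $v(f)$ be the total number of visits to non-root endpoints of $f$. Then
\begin{equation}
|\kappa(\zeta_0,\dots,\zeta_b,\one_{f_1},\dots,\one_{f_a})|\le C_{a,b}\,\ER\Big(\one_{\mathcal K}\prod_{l=1}^av(f_l)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Give each edge $f$ the conductance $c_f=\exp(\sum_{l:f_l=f}\theta_l)$. This tilts the law of $\T$ by $\exp(\sum_l\theta_l\one_{f_l})$. So the cumulant in question is $\partial_{\theta_1}\cdots\partial_{\theta_a}\kappa^\theta(\zeta_0,\dots,\zeta_b)$ at $\theta=0$, where $\kappa^\theta$ refers to the tilted law.

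For $B\subseteq\{0,\dots,b\}$, run Wilson's algorithm using only the walks indexed by $B$, in increasing order, and let $\Phi(B)$ be the resulting value of $\prod_{i\in B}\zeta_i$. Disjoint sets use independent walks. Hence $\kappa^\theta(\zeta_0,\dots,\zeta_b)=\ER^\theta\Phi^c$, with $\Phi^c$ as in \eqref{cumulant}. As a function of the walks, $\Phi^c$ is bounded and does not involve $\theta$. It vanishes off $\mathcal K$, because there $\Phi$ factors over the components.

The density of the tilted walks with respect to the original ones is a product over steps. A step from $x$ along $f$ contributes $c_f\deg(x)/\sum_{f'\ni x}c_{f'}$. This factor equals $1$ at $\theta=0$, has bounded derivatives there, and depends on $\theta_l$ only if $x$ is an endpoint of $f_l$. By the Leibniz rule the mixed derivative of the density is at most $C_a\prod_lv(f_l)$ in absolute value. We may differentiate under the expectation since the lengths of the walks have exponential tails.
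\end{proof}

\begin{theorem}\label{box}
On $\BB_R^d$ with $d\ge5$, we have $\Var D\asymp R^d$ and $\ov D/\sqrt{\Var D}\weakto Z$.
\end{theorem}

\begin{proof}
Lemma \ref{lower} gives the order of the variance. Let $\mathbf G(x,z)$ be the Green function of the walk killed at the root. It is symmetric and bounded, and $\sum_z\mathbf G(x,z)\le CR^2$. Call a walk \emph{regular} if it has at most $R^2\log^2R$ steps and visits no vertex more than $\log^2R$ times. By the Markov property, a walk is irregular with probability smaller than every power of $1/R$.

We first show that cycles of intermediate length are rare. Take a uniform edge $e=xy$ and start Wilson's algorithm from $x$ and then $y$, using infinite walks on $\ZZ^d$ stopped on leaving the box. The probability that the walks meet at times $a,b$ with $a+b\ge L$ is at most $\sum_{t\ge L}C(t+1)t^{-d/2}\le CL^{-1/2}$. If they do not, then either $\dist(x,y)<L$ or $C_e$ contains the whole first branch. That branch has a vertex for each cut time of the first walk before its exit. The exit time exceeds $R^{31/16}$ with probability $1-o(1)$. For $d\ge5$ the two halves of a two-sided walk are disjoint with positive probability (Lawler, \cite[Chapter 3]{La}), so cut times have positive lower density by the ergodic theorem. Therefore
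\begin{equation}\label{middle}
\limsup_{R\to\infty}R^{-d}N(\{\gamma:L<|\gamma|\le R^{15/8}\})\le CL^{-1/2}.
\end{equation}

Next we choose the ordering. Let $\mathcal M$ contain each edge independently with probability $R^{-7/4}$. By Chernoff's bound, with probability $1-o(1)$,
\begin{equation}\label{spread}
\sum_{xy\in\mathcal M}\big(\mathbf G(x,z)+\mathbf G(y,z)\big)\le CR^{1/4}\qquad\text{for all }z.
\end{equation}
A cycle longer than $R^{15/8}$ misses $\mathcal M$ with probability at most $\exp(-R^{1/8})$. By Markov's inequality and \eqref{middle}, we can thus fix sets $\mathcal M$ that satisfy \eqref{spread} and for which the family $\Gamma_L=\{\gamma:|\gamma|>L,\ \gamma\cap\mathcal M=\emptyset\}$ has $\limsup_R R^{-d}N(\Gamma_L)\le CL^{-1/2}$. Put the edges of $\mathcal M$ first in the ordering. Then
\begin{equation}\label{Dprime}
D':=D-D_{\Gamma_L}=\sum_{|\gamma|\le L,\ \gamma\cap\mathcal M=\emptyset}I_\gamma+\sum_{e\in\mathcal M}\one\{e\text{ is active}\}.
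\end{equation}
By Theorem \ref{variance}, $\Var D'=O(R^d)$, and it suffices to prove that $R^{-d/2}\ov{D'}$ is asymptotically normal along subsequences on which its variance converges.

We claim that for fixed $j$ and $L$,
\begin{equation}\label{cumbound}
|\kappa_j(D')|\le R^{d+9(j-1)/4+o(1)}.
\end{equation}
Expand $\kappa_j(D')$ into joint cumulants of $j$ summands of \eqref{Dprime}. Each summand is a product of \emph{atoms}: either fewer than $L$ indicators $\one_f$, or a single activity indicator. By the formula of Leonov and Shiryaev \cite{LS}, a joint cumulant of products is a sum over those partitions of the atoms that connect all the products. Each partition contributes the product of the cumulants of its blocks. There are $O(1)$ choices for the types and lengths of the summands and for the partition. Fix one choice.

The first summand has $O(R^d)$ possible positions. Order the blocks so that each contains an atom of an \emph{old} summand, meaning the first summand or one that appears in an earlier block. Consider a block in which $h$ new summands appear. It is enough to show that the absolute value of its cumulant, summed over the positions of the new summands, is at most $R^{9h/4+o(1)}$, uniformly in the old positions.

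Apply Lemma \ref{wilsoncum}, with $\zeta_0$ an atom of an old summand and $\zeta_1,\dots,\zeta_b$ the other activity indicators in the block. These $b$ summands are new, and the other $h-b$ new summands are cycles. Irregular walks contribute negligibly, by the Cauchy--Schwarz inequality. For regular walks, $v(f)\le C\log^2R$. Each new cycle must be visited, so given the walks it has at most $R^{2+o(1)}$ positions. It remains to sum, over $e_1,\dots,e_b\in\mathcal M$, the probability that the walks are regular and $\mathcal K$ holds. Take a union bound over trees on $\{0,\dots,b\}$ rooted at $0$, and remove leaves one at a time. By \eqref{spread}, for any set $S$ of non-root vertices,
\[
\sum_{e\in\mathcal M}\PR(\text{a walk of }e\text{ hits }S)\le CR^{1/4}|S|.
\]
Each leaf therefore costs at most $R^{9/4+o(1)}$. This proves \eqref{cumbound}.

For $d\ge5$ and $j\ge12$, the bound \eqref{cumbound} is $o(R^{dj/2})$. By Janson \cite[Theorem 1]{J1}, random variables are asymptotically normal if their means and variances converge and all their cumulants beyond some fixed order tend to zero. This completes the proof.
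\end{proof}

\subsection{High-dimensional transitive graphs}\label{transitive}

For the rest of the paper walks are lazy, with holding probability $1/2$ and transition probabilities $p_t$. On a transitive graph, let $\tmix$ be the first $t$ such that $|np_t(x,y)-1|\le1/2$ for all $x,y$. The same bound then holds at all later times. We also have $p_t(x,y)\le p_t(x,x)$.

\begin{definition}\label{hd}
A sequence of connected simple vertex-transitive graphs with $n\to\infty$ is \emph{high-dimensional} if $\tmix\le n^{1/2-\eta}$ for some fixed $\eta\in(0,1/2)$ and all large $n$, and
\begin{equation}\label{bubble}
\lim_{L\to\infty}\limsup_{n\to\infty}\sum_{t=L}^{\tmix}(t+1)p_t(x,x)=0.
\end{equation}
\end{definition}

This is the setting of Peres and Revelle \cite{PR}, except that we ask for a uniformly small tail where they ask for a bounded sum. Write $k=k_n$ for the degree. The usual examples are included:
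\begin{itemize}
\item tori with $d\ge5$, where $\tmix=O(R^2)$ and $p_t(x,x)\le Ct^{-d/2}$ for $t\le\tmix$;
\item complete graphs and transitive expanders, where $\tmix=O(\log n)$ and $p_t(x,x)\le1/n+e^{-ct}$;
\item hypercubes, where $\tmix=O(k\log k)$ and $p_t(x,x)\le(3/4)^t+e^{-k/8}$.
\end{itemize}

We use three time scales $r\ll s\ll r'\ll\sqrt n$, namely
\[
r=\lceil n^{1/2-\eta}\rceil,\qquad s=\lceil n^{1/2-\eta/2}\rceil,\qquad r'=\lfloor n^{1/2-\eta/3}\rfloor.
\]
Since $p_t\le2/n$ for $t\ge\tmix$, condition \eqref{bubble} still holds with upper limit $2s$, and
\begin{equation}\label{bubble2}
\sum_{t\le2\sqrt n}(t+1)p_t(x,x)\le C.
\end{equation}
If $k\to\infty$, then the bound $p_t(x,y)\le1/k$ for $x\ne y$ and \eqref{bubble} give
\begin{equation}\label{nointersect}
\max_{x\ne y}\sum_{t\le2s}(t+1)p_t(x,y)\to0.
\end{equation}

\begin{theorem}[adapted from Peres and Revelle \cite{PR}, Archer et al. \cite{ANS}, and Michaeli et al. \cite{MNS}]\label{known}
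The following hold for a high-dimensional sequence.
\begin{enumerate}
\item[(a)] There are $\beta_n$, bounded away from $0$ and $\infty$, such that the tree distances between any fixed number of independent uniform vertices, divided by $\beta_n\sqrt n$, converge jointly in law. The limit does not depend on the graph sequence, and each limiting distance is Rayleigh distributed. One may take $\beta_n=\beta(d)$ on $\ZZ_R^d$, and $\beta_n=1$ under \eqref{nointersect}.
\item[(b)] Let $\varphi$ be the tree path between two independent uniform vertices. For every $\delta>0$ there is $c_\delta>0$ such that, with probability at least $1-\delta$, an independent stationary walk hits $\varphi$ within $r'$ steps with conditional probability at least $c_\delta r'/\sqrt n$.
\item[(c)] There is $q>0$ such that two independent walks $W,W'$ from the same vertex satisfy $\PR(W[0,r']\cap W'[1,r']=\emptyset)\ge q$.
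\end{enumerate}
\end{theorem}

Part (a) is convergence to the Brownian continuum random tree. It is \cite[Theorems 1.1--1.3]{PR}, and is strengthened in \cite{ANS}. Parts (b) and (c) are \cite[Theorem 2.1 and Claim 2.3]{MNS}.

The displacement involves paths between neighbors, while part (a) concerns independent vertices. To compare the two we study the first $\eps\sqrt n$ steps of a branch, using local cut times as in \cite{PR}. Fix a small $\eps>0$ and put $m=\lfloor\eps\sqrt n\rfloor$. We write $o_\eps(1)$ for a quantity whose absolute value has an upper limit in $n$ that tends to $0$ with $\eps$.

Call $t\ge r$ a \emph{local cut time} of a walk $W$ if $W[t-r,t]\cap W[t+1,t+r]=\emptyset$. By reversibility and Theorem \ref{known}(c), this has probability at least $q$. By transitivity, two such events are independent when the times differ by at least $2r$. So Chebyshev's inequality shows that in a given interval of length at least $s$ in $[r,\infty)$, the proportion of local cut times is at least $q/2$ with probability $1-o(1)$. Let $t_0,t_1,t_2$ be the first local cut times of $W$ in $[s,2s]$, $[5s,6s]$ and $[2m,2m+s]$, or the right endpoints if there are none. Define
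\begin{equation}
\lambda(W)=\LE(W[t_1+1,t_2]),
\end{equation}
and let $\nu$ be the law of this path when $W$ is stationary.

Let $(x_1,x_2)$ and $(x_3,x_4)$ be independent pairs. In the \emph{edge case} both are uniform oriented edges. In the \emph{vertex case} both are uniform on $V^2$. Run independent walks $W^i$ from the $x_i$, and set $\lambda_i=\lambda(W^i)$. Each walk has its own times $t_0,t_1,t_2$. In the edge case let $J_{12}$ indicate that $W^2[0,r]$ avoids $\LE(W^1[0,t_0])$, define $J_{34}$ in the same way, and put $\alpha_n=\ER J_{12}$. In the vertex case let $J_{12}=J_{34}=1$.

\begin{lemma}\label{branches}
The joint law of $(J_{12},J_{34},\lambda_1,\dots,\lambda_4)$ is within $o(1)$ in total variation of the product of its marginals. Let $\rho$ be an independent uniform vertex. One can construct a uniform spanning tree, independent of $(\rho,x_1,\dots,x_4)$, such that with probability $1-o_\eps(1)$ the following statements hold, along with their analogues for the indices $3,4$.
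\begin{enumerate}
\item[(i)] For $i=1,2$, the walk $W^i$ has at least $qm/2$ local cut times in $[m,2m)$, and its positions at these times are distinct vertices of $\lambda_i$.
\item[(ii)] If $J_{12}=0$, then there are $a,b\le r$ with $W^1_a=W^2_b$ such that the tree path from $x_1$ to $x_2$ uses only edges of $W^1[0,a]$ and $W^2[0,b]$.
\item[(iii)] If $J_{12}=1$, then for $i=1,2$ the tree path from $x_i$ to $\rho$ begins with $\LE(W^i[0,t_1])$ followed by $\lambda_i$. Moreover $\dist(x_1,x_2)\ge qm/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indicators depend only on the walks up to time $3s$, and the paths $\lambda_i$ only on the walks after time $4s$. Since $s/\tmix\to\infty$, the first claim follows.

Run Wilson's algorithm rooted at $\rho$. Begin with a path $\varphi$ from another independent uniform vertex, and continue with $W^1,\dots,W^4$. Put $m'=\eps^{-1/2}\sqrt n$. With probability $1-o_\eps(1)$, the following three things happen.

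First, each $W^i$ hits $\varphi$ for the first time in $(3m,m']$. Indeed, by Theorem \ref{known}(a), $\varphi$ has at most $m'$ vertices with probability $1-o_\eps(1)$, and a stationary walk hits such a set by time $3m$ with probability $O(\sqrt\eps)$. On the event in Theorem \ref{known}(b), each stretch of $r+r'$ steps hits $\varphi$ with conditional probability at least $c_\delta r'/(2\sqrt n)$. So the hitting time divided by $\sqrt n$ is tight.

Second, every coincidence $W^i_a=W^j_b$ with $a\le3m$ and $b\le m'$ is of one of two kinds. Either $i=j$ and $|a-b|\le r$, or we are in the edge case, $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, and $a,b\le r$. Any other coincidence has probability at most $2/n$, and there are $O(\sqrt\eps\,n)$ candidates.

Third, each walk has local cut times in the three intervals that define $t_0,t_1,t_2$, and at least $qm/2$ of them in $[m,2m)$.

Assume all three. A local cut time $t\le3m$ then satisfies $W^i[0,t]\cap W^i[t+1,m']=\emptyset$, so loop-erasure acts separately on the two sides of $t$. This gives (i). The walk $W^1$ is stopped after time $3m$, so its branch begins as described in (iii). Before time $3m$, the walk $W^2$ can meet the current tree only during $[0,r]$, and only at a vertex of $W^1[0,r]$. Such a vertex is on the first branch if and only if it is on $\LE(W^1[0,t_0])$. If $J_{12}=0$, we obtain (ii). If $J_{12}=1$, then $W^2$ is also stopped after time $3m$ and its branch contains $\lambda_2$, which gives (iii). The walks $W^3,W^4$ avoid $\varphi$ and the first two branches up to time $3m$, so the same argument applies to them.
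\end{proof}

\begin{corollary}\label{alpha}
We have $\alpha_n\ge q$ for large $n$, and $\alpha_n\to1$ if $k\to\infty$. For a uniform edge $x_1x_2$,
\begin{equation}\label{alphaeq}
\lim_{L\to\infty}\limsup_{n\to\infty}\big|\PR(\dist(x_1,x_2)\ge L)-\alpha_n\big|=0.
\end{equation}
\end{corollary}

\begin{proof}
On the event in Theorem \ref{known}(c), the first step of $W'$ goes to a neighbor. Conditioning on such a step gives $\alpha_n\ge q$. Since $\PR(W^1_a=W^2_b\mid x_1,x_2)=p_{a+b}(x_1,x_2)$, the second claim follows from \eqref{nointersect}. By Lemma \ref{branches}(ii) and (iii), the difference in \eqref{alphaeq} is at most $\sum_{t=L}^{2r}(t+1)p_t(x,x)+o_\eps(1)$. The difference does not depend on $\eps$, so \eqref{bubble} finishes the proof.
\end{proof}

\subsection{Long cycles}

Use the random ordering. Let $\mu(x,y)$ be the smallest label on the tree path from $x$ to $y$, with $\mu(x,x)=\infty$. An edge $e=xy$ is active exactly when $U_e<\mu(x,y)$. Fix a bounded measurable function $\psi$ on $[0,\infty]$ that vanishes on $(K,\infty]$ for some finite $K$. Write $\psi_{xy}=\psi(\sqrt n\,\mu(x,y))$, and define
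\begin{equation}
\Psi_E=\frac1{|E|}\sum_{xy\in E}\psi_{xy},\qquad \Psi_V=\frac1{n^2}\sum_{x,y\in V}\psi_{xy}.
\end{equation}

We separate these averages from the short cycles by running the Markov chain of Aldous \cite{Al} and Broder \cite{Br} for a large multiple of $\sqrt n$ steps. This renews the large-scale shape of the tree while changing few of its edges. For related uses of this chain, see Evans et al. \cite{EPW} and Hutchcroft \cite{Hut}.

Let $\T^0$ be a uniform spanning tree with independent uniform labels $U^0$. Orient it toward an independent uniform vertex $\rho$. Let $X$ be a walk of $M=\lfloor\eps^{-3}\sqrt n\rfloor$ steps from $\rho$, otherwise independent of everything, whose steps carry fresh uniform labels $\xi_1,\dots,\xi_M$. Build a new labeled tree as follows.
\begin{itemize}
\item A vertex that $X$ does not visit keeps its outgoing edge. A visited vertex other than $X_M$ receives the edge along which $X$ last left it. The vertex $X_M$ has no outgoing edge.
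\item An edge that $X$ crosses takes the label of its last crossing. Every other edge keeps its label.
\end{itemize}
The uniform law on rooted spanning trees of a regular graph is stationary for this chain \cite{Al,Br}. Given $\T^0$ and $X$, the new labels are independent and uniform. So the result has the law of $(\T,U)$, and we take it to be $(\T,U)$.

\begin{lemma}\label{stable}
If $k$ is bounded, then $\ER\Var(F_L\mid\T^0,U^0,\rho)=o(n)$ for fixed $L$ and $\eps$.
\end{lemma}

\begin{proof}
Suppose that two labeled walks differ only in a time window of length $t$. The resulting trees differ only in the outgoing edges of vertices visited in the window, and the labels only on edges crossed in it. So the two values of $F_L$ differ by at most $C(t+1)$.

Reveal $(X,\xi)$ in blocks of $r$ steps. Consider two histories that differ only in the last revealed block. Since $p_r\ge1/(2n)$, they can be continued with common labels so that they meet at the end of each further block with probability at least $1/2$, and agree once they have met. The increments of the Doob martingale of $F_L$ are therefore $O(r)$. Its variance is $O(Mr)=o(n)$.
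\end{proof}

\begin{proposition}\label{long}
We have $\Psi_E-\alpha_n\Psi_V\to0$ in $L^2$. If $k$ is bounded, then every subsequential limit of $(\ov{F_L}/\sqrt n,\Psi_V)$ has independent coordinates.
\end{proposition}

\begin{proof}
For a path $\lambda$, let $z(\lambda)$ be its first vertex in the range of $X$. Put $h(\lambda,\lambda')=\psi_{z(\lambda)z(\lambda')}$, with $h=0$ if either path misses the range, and let
\[
H=\iint h(\lambda,\lambda')\,d\nu(\lambda)\,d\nu(\lambda').
\]
The last-exit edges form a subtree of $\T$ that spans the range, and their labels come from $\xi$. So $h$ and $H$ are determined by $(X,\xi)$. The value of $H$ is unchanged when an automorphism is applied to $X$. By transitivity, $H$ is independent of $(\T^0,U^0,\rho)$.

Construct $\T^0$ by Lemma \ref{branches}. Then $(X,\xi)$ is independent of the walks $W^i$, and $(x_1,\dots,x_4)$ is independent of $(\T^0,U^0,X,\xi)$. We claim that with probability $1-o_\eps(1)$, for every $i$,
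\begin{enumerate}
\item $X$ avoids $W^i[0,6s]$;
\item every edge of $W^i[0,3m]$ has $U^0$-label greater than $K/\sqrt n$;
\item $X$ meets $\lambda_i$.
\end{enumerate}
Union bounds show that (1) fails with probability $O(Ms/n)=o(1)$, and (2) with probability $O(K\eps)$.

For (3), fix $W=W^i$ and let $\ell=\lfloor\sqrt n\rfloor$. For an independent stationary walk $X'$, let $Q$ count the pairs $(a,t)$ such that $a<\ell$, $t\in[m,2m)$ is a local cut time of $W$, and $X'_a=W_t$. If $W$ has at least $qm/2$ such times, then $\ER(Q\mid W)\ge c\eps$. By \eqref{bubble2},
\[
\ER Q^2\le\frac{2\ell}{n}\sum_{t,t'\in[m,2m)}\ \sum_{b<\ell}p_{b+|t-t'|}(x,x)\le C\eps.
\]
So $\ER(Q^2\mid W)\le C$ with probability at least $1-\eps$. When both conditional bounds hold, $\PR(Q>0\mid W)\ge c\eps^2$. The walk $X$ contains at least $\eps^{-3}/3$ disjoint stretches of $\ell$ steps, each preceded by a gap of $r$ steps. Since $p_r\ge1/(2n)$, it misses all the positions $W_t$ in question with conditional probability at most $e^{-c/\eps}$. With Lemma \ref{branches}(i), this proves (3).

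Assume (1)--(3) and the conclusions of Lemma \ref{branches}. If $J_{12}=0$, then $X$ does not touch the path from $x_1$ to $x_2$ in $\T^0$. This path survives in $\T$ with its labels, so $\psi_{x_1x_2}=0$. If $J_{12}=1$, then for $i=1,2$ the path from $x_i$ to $z(\lambda_i)$ in $\T^0$ survives, and all its labels exceed $K/\sqrt n$. So moving $x_i$ to $z(\lambda_i)$ does not change the value of $\psi$. In both cases
\begin{equation}
\psi_{x_1x_2}=J_{12}\,h(\lambda_1,\lambda_2),\qquad\text{and likewise}\qquad\psi_{x_3x_4}=J_{34}\,h(\lambda_3,\lambda_4).
\end{equation}
In the edge case, the first claim of Lemma \ref{branches} now gives
\begin{align*}
\ER\Psi_E^2&=\ER(\psi_{x_1x_2}\psi_{x_3x_4})=\alpha_n^2\,\ER H^2+o_\eps(1),\\
\ER(\Psi_EH)&=\ER(\psi_{x_1x_2}H)=\alpha_n\,\ER H^2+o_\eps(1).
\end{align*}
Thus $\ER(\Psi_E-\alpha_nH)^2=o_\eps(1)$. The vertex case gives $\ER(\Psi_V-H)^2=o_\eps(1)$ in the same way. The joint law of $(\Psi_E,\Psi_V,F_L)$ does not depend on $\eps$, so the first assertion follows on letting $\eps\to0$.

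If $k$ is bounded, Lemma \ref{stable} shows that $\ov{F_L}/\sqrt n$ is within $o(1)$ in $L^2$ of a function of $(\T^0,U^0,\rho)$. That function is independent of $H$. Hence the joint characteristic function of $(\ov{F_L}/\sqrt n,\Psi_V)$ factors up to $o_\eps(1)$, and we again let $\eps\to0$.
\end{proof}

\subsection{Universality of the Airy law}

Deleting the edges of $\T$ in increasing order of their labels is a discrete version of the fragmentation of Aldous and Pitman \cite{AP}. We will see that the long cycles contribute a functional of this fragmentation, whose law we can read off from the complete graph.

\begin{theorem}\label{universal}
For a high-dimensional sequence of degree $k$, the variables $\ov D/(k\sqrt n)$ are tight, and each of their subsequential limits has the law of
\begin{equation}
\sigma Z+a\ov\A
\end{equation}
for some $\sigma\ge0$ and some limit point $a>0$ of $\alpha_n/\beta_n$. If $k\to\infty$, then $\sigma=0$ and $a=1$. If the girth tends to infinity, then $\sigma=0$. If both the degree and the girth are bounded, then $\sigma>0$.
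\end{theorem}

\begin{proof}
Here $\Delta=k$ and $|E|=kn/2$, so tightness follows from Theorem \ref{variance}. Pass to a subsequence along which $\alpha_n\to\alpha>0$ and $\beta_n\to\beta$, the degree is constant or tends to infinity, and $\Var F_L/(k^2n)\to\sigma(L)^2$ for every $L$. If $k\to\infty$, then $\alpha=\beta=1$. In that case \eqref{alphaeq} gives $N(\{\gamma:|\gamma|\le L\})=o(|E|)$ for every $L$, so $\sigma(L)=0$ by Theorem \ref{variance}. If the girth tends to infinity, then eventually $F_L=0$, so again $\sigma(L)=0$.

Fix $K$, and mark the edges with label at most $u=K/(\beta\sqrt n)$. Let $D^*$ count the marked active edges. Let $\Gamma'$ consist of the cycles longer than $L$ with no marked edge, and $\Gamma''$ of the cycles of length at most $L$ with a marked edge. Then
\begin{equation}\label{split}
D=F_L+D^*+D_{\Gamma'}-D_{\Gamma''}.
\end{equation}

We first discard the last two terms. Clearly $N(\Gamma'')\le Lu|E|=o(|E|)$. For a uniform edge $x_1x_2$,
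\[
\frac{N(\Gamma')}{|E|}\le\PR(\dist(x_1,x_2)\ge L)-\PR(\mu(x_1,x_2)\le u)+Lu.
\]
Apply Proposition \ref{long} to the indicator of $[0,K/\beta]$. With Theorem \ref{known}(a), it shows that $\PR(\mu(x_1,x_2)\le u)\to\alpha(1-\ER e^{-K\mathcal R})$, where $\mathcal R$ is a Rayleigh variable. Now \eqref{alphaeq} and Corollary \ref{marked} give
\begin{equation}\label{error}
\lim_{K,L\to\infty}\limsup_{n\to\infty}\frac{\Var(D-F_L-D^*)}{k^2n}=0.
\end{equation}

Next we find the limit of $D^*$. Condition on $\T$ and on the labels of its edges. Then $D^*$ is a sum of independent indicators, one for each $xy\notin\T$, with means $\min(u,\mu(x,y))$. Its conditional variance is at most $u|E|=o(k^2n)$. With $\psi(t)=(K-\beta t)_+$, its conditional mean is
\[
u(|E|-n+1)-\frac{k\sqrt n}{2\beta}\,\Psi_E+\sum_{f\in\T}(u-U_f)_+.
\]
The last sum has variance at most $nu^2=O(1)$. Put $\Theta_{n,K}=K-\Psi_V$. By Proposition \ref{long},
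\begin{equation}\label{Dstar}
\frac{\ov{D^*}}{k\sqrt n}-\frac{\alpha}{2\beta}\,\ov{\Theta_{n,K}}\to0\quad\text{in }L^2.
\end{equation}

The variable $\Theta_{n,K}$ is the average of $\min(K,\beta\sqrt n\,\mu(x,y))$ over $V^2$. Take $j$ independent uniform pairs of vertices, and let $P_1,\dots,P_j$ be the tree paths joining them. Then
\begin{equation}\label{moments}
\ER\,\Theta_{n,K}^j=\int_{[0,K]^j}\ER\prod_{f\in P_1\cup\dots\cup P_j}\Big(1-\frac{\max\{t_i:f\in P_i\}}{\beta\sqrt n}\Big)\,dt_1\cdots dt_j.
\end{equation}
Each factor depends only on how the edge $f$ splits the $2j$ endpoints. The number of tree edges that induce a given split into nonempty sets $S,S'$ is the positive part of
\[
\tfrac12\min_{x,x'\in S,\ y,y'\in S'}\big(\dist(x,y)+\dist(x',y')-\dist(x,x')-\dist(y,y')\big),
\]
a continuous homogeneous function of the distances. By Theorem \ref{known}(a), each moment \eqref{moments} converges to a limit that does not depend on the graph sequence. Since $0\le\Theta_{n,K}\le K$, we obtain $\Theta_{n,K}\weakto\Theta_K$, where the law of $\Theta_K$ depends only on $K$. By \eqref{Dstar} and Propositions \ref{short} and \ref{long},
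\begin{equation}\label{joint}
\frac{\ov{F_L}+\ov{D^*}}{k\sqrt n}\weakto\sigma(L)Z+\frac\alpha\beta\cdot\frac{\ov{\Theta_K}}2,
\end{equation}
with $Z$ independent of $\Theta_K$.

All of this applies to the complete graphs, for which $\alpha=\beta=1$ and $\sigma(L)=0$. Comparing \eqref{error} and \eqref{joint} with \eqref{airy}, we conclude that $\ov{\Theta_K}/2\weakto\ov\A$ as $K\to\infty$.

Return to the given sequence. Let $K\to\infty$, and let $L\to\infty$ along values for which the bounded numbers $\sigma(L)$ converge to some $\sigma$. Then \eqref{error} and \eqref{joint} give the limit $\sigma Z+(\alpha/\beta)\ov\A$. Finally, suppose that the degree and the girth are bounded. By transitivity every vertex lies on a shortest cycle, so Lemma \ref{lower} shows that the limit is unbounded below. Since $\A\ge0$, this forces $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
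Corollary \ref{lowcor} covers $d\le4$, and Theorem \ref{box} covers the box for $d\ge5$. Consider the torus with $d\ge5$. By \eqref{alphaeq} and local convergence, $\alpha_n$ tends to the probability $\alpha(d)$ that two neighbors lie in different trees of the uniform spanning forest of $\ZZ^d$. Also $\beta_n=\beta(d)$, and each $\sigma(L)$ exists by Lemma \ref{torusvar}. So the preceding proof needs no subsequence in $R$. It gives part (b) with $\sigma_d>0$ and
\[
a_d=\frac{2d\,\alpha(d)}{\beta(d)}>0.\qedhere
\]
\end{proof}

\subsection{Implications for the Tutte polynomial}

The limit laws above also describe the individual coefficients of $T_G(1,y)$. Equivalently, they give the number of $G$-parking functions with a prescribed displacement near the mean.

\begin{theorem}\label{local}
Suppose that $\ov D/b_n$ converges in law as in Theorem \ref{lattice}, \ref{low} or \ref{universal}, where $b_n$ is the normalization used there, and let $\phi$ be the density of the limit. Then all moments converge, and
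\begin{equation}
\sup_{j\in\ZZ}\left|\,b_n\frac{[y^j]\,T_G(1,y)}{T_G(1,1)}-\phi\Big(\frac{j-\ER D}{b_n}\Big)\right|\to0.
\end{equation}
\end{theorem}

\begin{proof}
Read in reverse, the coefficients of $T_G(1,y)$ are the $h$-vector of the independence complex of the cographic matroid of $G$. Huh \cite{Huh} proved that for a matroid representable in characteristic zero, this vector is log-concave and has no internal zeros.

Interpolate the probabilities $\PR(D=j)$ log-linearly between consecutive points of their support, and extend by zero. The result is a log-concave function. By unimodality, its $L^1$ distance from $x\mapsto\PR(D=\lfloor x\rfloor)$ is at most $2\max_j\PR(D=j)$. This tends to $0$ because the limit has no atoms. After centering, scaling and normalizing, we obtain log-concave densities $\phi_n$ whose laws converge weakly to the law with the continuous density $\phi$. Under these hypotheses, Cule and Samworth \cite[Proposition 2]{CS} show that $\sup_xe^{c|x|}|\phi_n(x)-\phi(x)|\to0$ for some $c>0$, and that $\phi$ has exponential tails. Both assertions follow.
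\end{proof}

\end{document}
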